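\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bD}{{\mathrm{b}D}}
\newcommand{\bDs}{{\mathrm{b}\Ds}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\meg}{\leqslant}
\newcommand{\Meg}{\geqslant}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
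\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title{Poltoratski's Theorem on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Clark measures, pluriharmonic measures, normalized Cauchy transform, model spaces, symmetric domains.}
\subjclass[2020]{32A40, 32A26, 32M15, 31C10}

\begin{document}

\begin{abstract}
Let $\mu$ be a positive pluriharmonic measure on the unit sphere of $\C^n$, $n\Meg 2$. We prove that the admissible maximal function of the normalized Cauchy transform $\Cc(g\cdot\mu)/\Cc\mu$ is of weak type $(1,1)$ and $(2,2)$, and that this transform tends to $g$ almost everywhere for the singular part of $\mu$. Hence, every function in a model space on the ball has admissible limits almost everywhere for \emph{every} Clark measure; this answers, for the ball, a question of Aleksandrov and Doubtsov. We then show that the last statement is false, even for a rational inner function, on every symmetric domain with an irreducible \emph{tubular} factor of rank $\Meg 2$, and on every tube over a non-polyhedral cone.
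\end{abstract}
\maketitle

\section{Introduction}

Consider a non-zero positive Radon measure $\mu$ on the boundary $\T$ of the unit disc $\Db$, and denote by $\Cc$ the Cauchy integral. A classical theorem of Poltoratski~\cite{Poltoratski} asserts that, for every $g\in L^1(\mu)$,
\begin{equation}\label{eq:P}
\lim_{z\to\zeta}\frac{\Cc(g\cdot\mu)(z)}{(\Cc\mu)(z)}=g(\zeta)\qquad\text{for $\mu^s$-almost every $\zeta$},
\end{equation}
where the limit is non-tangential and $\mu^s$ is the singular part of $\mu$. The corresponding maximal operator is bounded on $L^p(\mu)$ for $p\in(1,2)$ and is of weak type $(2,2)$ (cf.~\cite{Poltoratski2}). This theorem is at the centre of the theory of Clark measures. Indeed, let $\phi$ be an inner function and, for $\alpha\in\T$, let $\mu_\alpha$ be the measure with Poisson integral $\frac{1-\abs\phi^2}{\abs{\alpha-\phi}^2}$. Clark~\cite{Clark} constructed a unitary operator from the model space $H^2\ominus\phi H^2$ onto $L^2(\mu_\alpha)$, and~\eqref{eq:P} shows that this operator simply takes boundary values: every element of the model space has non-tangential limits $\mu_\alpha$-almost everywhere, although $\mu_\alpha$ is singular.

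Clark measures have since been studied on the ball and on products of balls by Aleksandrov and Doubtsov~\cite{AD1,AD2}, and on bounded symmetric domains and symmetric Siegel domains by Calzi~\cite{Calzi1,Calzi2}. They are positive \emph{pluriharmonic} measures on the \v Silov boundary, and Clark's operator is still an isometry. Concerning boundary values, two kinds of results are available. First, a \emph{fixed} $f\in H^2\ominus\phi H^2$ has radial limits $\mu_\alpha$-almost everywhere for \emph{almost every} $\alpha$, because the $\mu_\alpha$ average to Lebesgue measure. Second, this holds for every $\alpha$ if the slices of $f$ belong to the model spaces of the slices of $\phi$, because one may then apply~\eqref{eq:P} on each slice (cf.~\cite[\S\,4]{AD3} and~\cite[Propositions 7.12 and 7.13]{Calzi2} for both kinds). The slices of a general $f$ do not have this property. In~\cite[\S\,4]{AD3}, Aleksandrov and Doubtsov ask whether, on a ball or a product of balls, the limits exist for every $f$ and every $\alpha$.

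We prove that Poltoratski's theorem holds in full on the unit ball of $\C^n$, $n\Meg2$. Namely, \eqref{eq:P} holds, with Kor\'anyi's admissible limits, for every positive pluriharmonic measure $\mu\neq0$ and every $g\in L^1(\mu)$. In addition, the admissible maximal function $N_k$ satisfies
\[
\mu\Big(\Big\{N_k\Big(\frac{\Cc(g\cdot\mu)}{\Cc\mu}\Big)>t\Big\}\Big)\meg\frac{C}{t^p}\int\abs g^p\,\dd\mu\qquad(p=1,2),
\]
where $C$ depends only on $n$ and on the aperture $k$ (cf.~Theorem~\ref{teo:ball} and Corollary~\ref{cor:P}). Therefore, the question of Aleksandrov and Doubtsov has a positive answer on the ball, even when $\phi$ is not inner (cf.~Corollary~\ref{cor:model}).

The proof does not rely on the one-dimensional theorem. It starts from a fact which is false in the disc: when $n\Meg2$, every positive pluriharmonic measure on the sphere is \emph{doubling}, with a constant which depends only on $n$ (cf.~Proposition~\ref{prop:doubling}). One may view this as a quantitative version, in rank $1$, of the theorem in~\cite{Calzi2} that pluriharmonic measures have no mass at infinity in the absence of tubular factors.

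In higher rank the picture changes. It is not hard to see that~\eqref{eq:P} characterizes the balls among bounded symmetric domains, since in higher rank $\Cc(g\cdot\mu)$ may vanish identically (cf.~Proposition~\ref{prop:rank}). This obstruction says nothing about model spaces, but there is another one. We show that, if the domain has an irreducible tubular factor of rank $\Meg2$, then there are a \emph{rational} inner function $\phi$, a point $\alpha\in\T$, and an $f\in H^2\ominus\phi H^2$ which is unbounded along $\mu_\alpha$-almost every radius (cf.~Theorem~\ref{teo:sym}). These are exactly the domains excluded from the Nevanlinna representation in~\cite[Theorem 6.1]{Calzi2}. The construction works on the tube over any non-polyhedral cone (cf.~Theorem~\ref{teo:tube}), and adapts Karagulyan's argument for directional Hilbert transforms~\cite{Karagulyan}. We do not treat the question on model spaces for the remaining domains of higher rank, such as products of two or more balls and irreducible domains which are not tubular.

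\smallskip

The paper is arranged as follows. Section~\ref{sec:2} gathers the known facts on Clark measures that we need. In Section~\ref{sec:3} we prove the doubling property, and in Section~\ref{sec:4} we prove Poltoratski's theorem on the ball. Section~\ref{sec:5} contains the counterexample on tube domains, and Section~\ref{sec:6} deals with bounded symmetric domains of higher rank.

\section{Clark Measures on Symmetric Domains}\label{sec:2}

We mostly keep the notation of~\cite{Calzi2}. Thus, $D$ is a circular bounded symmetric domain, $\bD$ is its \v Silov boundary, and $\beta$ is the probability measure on $\bD$ invariant under the linear automorphisms of $D$. We write $\Cc$ for the reproducing kernel of $H^2(D)$ and $\Pc(z,\zeta)=\abs{\Cc(z,\zeta)}^2/\Cc(z,z)$ for the Poisson kernel. If $\nu$ is a complex Radon measure on $\bD$, then $\Cc\nu$ and $\Pc\nu$ are its Cauchy and Poisson integrals, $\norm\nu$ is its total variation, and $\nu^s$ is its singular part with respect to $\beta$. We call $\nu$ pluriharmonic if $\Pc\nu$ is pluriharmonic. Inner functions are assumed to be non-constant.

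\begin{prop}\label{prop:herglotz}
Let $h$ be a holomorphic function on $D$ with $\Re h>0$. Then, there is a unique positive measure $\sigma$ on $\bD$ with $\Pc\sigma=2\Re h$. It is the vague limit of $2\Re h(\rho\,\cdot\,)\cdot\beta$ for $\rho\to1^-$, and $\Cc\sigma=h+\overline{h(0)}$.
\end{prop}

Cf.~\cite[\S\,2]{Calzi2}. In particular, $2\Re\Cc\mu=\Pc(\mu+\norm\mu\beta)$ for every positive pluriharmonic measure $\mu$.

\begin{deff}
Given a holomorphic function $\phi\colon D\to\Db$ and $\alpha\in\T$, the Clark measure $\mu_\alpha=\mu_\alpha[\phi]$ is defined by $\Pc\mu_\alpha=\frac{1-\abs\phi^2}{\abs{\alpha-\phi}^2}$. The de Branges--Rovnyak space $\phi^*(H^2(D))$ is the Hilbert space with reproducing kernel $(1-\phi(z)\overline{\phi(z')})\Cc(z,z')$. We set
\[
\Cc_{\phi,\alpha}g\coloneqq(1-\overline\alpha\phi)\,\Cc(g\cdot\mu_\alpha)\qquad(g\in L^1(\mu_\alpha)).
\]
\end{deff}

If $\phi$ is inner, then $\mu_\alpha$ is singular and $\phi^*(H^2(D))=H^2(D)\ominus\phi H^2(D)$.

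\begin{prop}\label{prop:clark}
$\Cc_{\phi,\alpha}$ is a partial isometry of $L^2(\mu_\alpha)$ onto $\phi^*(H^2(D))$.
\end{prop}

Cf.~\cite[Theorems 3.1 and 3.2]{AD2} and~\cite[Theorem 4.16]{Calzi1}.

Now, let $\Ds=\{(\zeta,z)\in E\times F_\C\colon\Im z-\Phi(\zeta)\in\Omega\}$ be the realization of $D$ as a Siegel domain. Here, $F$ is a formally real Jordan algebra with identity $e$ and the same rank as $D$, $\Omega$ is its symmetric cone, and $\Phi$ is an $\overline\Omega$-positive Hermitian map; $D$ is tubular when $E=\{0\}$. Let $\gamma\colon\Ds\to D$ be the inverse Cayley transform, which maps $o\coloneqq(0,ie)$ to $0$, and let $\Cs$ and $\Ps$ be the Cauchy--Szeg\H o and Poisson kernels of $\Ds$. Given a holomorphic function $\phi\colon\Ds\to\Db$, its Clark measure $\mu_\alpha[\phi]$ is the vague limit, for $y\to0$ in $\Omega$, of the measures on $\bDs$ with densities
\begin{equation}\label{eq:siegelclark}
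\frac{1-\abs\phi^2}{\abs{\alpha-\phi}^2}\big(\,\cdot\,+(0,iy)\big).
\end{equation}
We define $\phi^*(H^2(\Ds))$ and $\Cs_{\phi,\alpha}$ as above, with $\Cs$ in place of $\Cc$.

\begin{prop}\label{prop:siegel}
Set $\widetilde\phi\coloneqq\phi\circ\gamma^{-1}$. Then:
\begin{enumerate}
\item[\textnormal{(1)}] for every $w\in\Ds$, the function $\Cs(\,\cdot\,,w)$ is bounded, continuous, and nowhere zero on $\Cl(\Ds)$, and belongs to $L^2(\mu_\alpha[\phi])$;
\item[\textnormal{(2)}] $\gamma_*(\Ps(o,\,\cdot\,)\cdot\mu_\alpha[\phi])$ is the restriction of $\mu_\alpha[\widetilde\phi]$ to $\gamma(\bDs)$, and equals $\mu_\alpha[\widetilde\phi]$ for almost every $\alpha\in\T$;
\item[\textnormal{(3)}] $J_1\colon f\mapsto(f\circ\gamma)\,\Cs(\,\cdot\,,o)/\sqrt{\Cs(o,o)}$ is an isometry of $\widetilde\phi^*(H^2(D))$ onto $\phi^*(H^2(\Ds))$, and $\Cs_{\phi,\alpha}=J_1\Cc_{\widetilde\phi,\alpha}J_2$ for some isometry $J_2$ of $L^2(\mu_\alpha[\phi])$ into $L^2(\mu_\alpha[\widetilde\phi])$.
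\end{enumerate}
\end{prop}

Cf.~\cite[\S\,5, Theorem 6.13, Corollary 7.6, and Remark 7.9]{Calzi2}.

\section{Positive Pluriharmonic Measures on the Sphere}\label{sec:3}

In this section and in the next one, $D$ is the Euclidean unit ball of $\C^n$, with $n\Meg2$, so that $\Cc(z,w)=(1-\langle z\vert w\rangle)^{-n}$. In this section, the constants implied by $\lesssim$ and $\approx$ depend only on $n$.

\begin{deff}
Set $d(z,w)\coloneqq\abs{1-\langle z\vert w\rangle}^{1/2}$ for $z,w\in\Cl(D)$. By a ball we mean a set $B=B(\zeta,r)=\{\zeta'\in\bD\colon d(\zeta,\zeta')<r\}$, with a specified centre $\zeta\in\bD$ and radius $r>0$. We set $RB\coloneqq B(\zeta,Rr)$ and $z_B\coloneqq(1-r^2)_+\zeta$.

For $z\in D$, we denote by $B_z$ the ball with centre $z/\abs z$ (any centre, if $z=0$) and radius $r_z\coloneqq(1-\abs z)^{1/2}$, so that $z_{B_z}=z$.
\end{deff}

Recall that $d$ satisfies the triangle inequality on $\Cl(D)$ and that $\beta(B(\zeta,r))\approx\min(r,1)^{2n}$ (cf.~\cite[Propositions 5.1.2 and 5.1.4]{Rudin}). Notice that $r_z\meg d(z,\zeta)$ for every $\zeta\in\bD$, with equality at the centre of $B_z$. In addition, for $z,w\in\Cl(D)$ and $\zeta\in\bD$,
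\begin{equation}\label{eq:geom}
\abs{z-\zeta}\meg\sqrt2\,d(z,\zeta)\qquad\text{and}\qquad\abs{\langle z-\zeta\vert w\rangle}\meg d(z,\zeta)^2+2\,d(z,\zeta)\,d(w,\zeta);
\end{equation}
the second inequality follows from the first one, writing $w=\zeta+(w-\zeta)$.

\begin{prop}\label{prop:doubling}
Let $\sigma$ be a positive pluriharmonic measure on $\bD$. Then, for every ball $B$ and every $R\Meg1$,
\[
\sigma(B)\approx\beta(B)\,(\Pc\sigma)(z_B)\qquad\text{and}\qquad\sigma(RB)\lesssim R^{2n+2}\sigma(B).
\]
\end{prop}

We do not know of a reference for this result. The point is that Harnack's inequality on a slice is stronger than what the Poisson kernel of the ball alone would give.

\begin{proof}
Set $u\coloneqq\Pc\sigma$ and take $B=B(\zeta,r)$. Since $u$ is positive and harmonic on the disc $\Db\zeta$, Harnack's inequality gives
\begin{equation}\label{eq:harnack}
(2R^2)^{-1}u(z_B)\meg u(z_{RB})\meg2R^2u(z_B)\qquad(R\Meg1).
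\end{equation}
Hence, the second assertion follows from the first one. If $r\meg1$, then
\begin{equation}\label{eq:poisson}
\Pc(z_B,\zeta')\approx\frac{r^{2n}}{(r+d(\zeta,\zeta'))^{4n}}\qquad(\zeta'\in\bD),
\end{equation}
so that $\sigma(B)\lesssim\beta(B)u(z_B)$. This also holds for $r\Meg1$, since then $u(z_B)=\norm\sigma$.

Assume again that $r\meg1$. By~\eqref{eq:harnack} and the inequality just proved, $\sigma(2^jB)\lesssim2^{(2n+2)j}r^{2n}u(z_B)$ for every $j\in\N$. Therefore, \eqref{eq:poisson} provides constants $C,C'$, depending only on $n$, such that
\[
\begin{split}
u(z_B)&\meg Cr^{-2n}\sigma(2^JB)+Cr^{-2n}\sum_{j>J}2^{-4nj}\sigma(2^jB)\\
&\meg Cr^{-2n}\sigma(2^JB)+C'u(z_B)\sum_{j>J}2^{(2-2n)j}
\end{split}
\]
for every integer $J\Meg1$. \emph{Since $n\Meg2$}, we may fix $J=J(n)$ so that the last term is at most $u(z_B)/2$. Thus, $r^{2n}u(z_B)\lesssim\sigma(2^JB)$. Replacing $B$ with $2^{-J}B$ and using~\eqref{eq:harnack}, we get $\beta(B)u(z_B)\lesssim\sigma(B)$ for every ball of radius $\meg2^J$. For larger radii, $B=\bD$ and $z_B=0$, and equality holds.
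\end{proof}

\begin{cor}\label{cor:poly}
Let $\tau$ be a positive pluriharmonic measure on $\bD$, $B$ a ball of radius $r\meg1$, and $p$ a holomorphic polynomial of degree $\meg2$. Then,
\[
\abs{p(z_B)}^2\,\tau(B)\lesssim\int_B\abs p^2\,\dd\tau.
\]
\end{cor}

\begin{proof}
We may assume that the centre of $B$ is $\zeta=(1,0)\in\C\times\C^{n-1}$. Set $T(z_1,z')\coloneqq((1-z_1)/r^2,z'/r)$ and $q\coloneqq p\circ T^{-1}$, and fix a norm on the space of holomorphic polynomials of degree $\meg2$. Then, $T(z_B)=(1,0)$, the set $T(B)$ lies in the Euclidean ball of radius $2$ about $0$, and $T(\frac12B)$ is
\[
S_r\coloneqq\big\{(w_1,w')\colon\abs{w_1}<1/4,\ 2\Re w_1=r^2\abs{w_1}^2+\abs{w'}^2\big\}.
\]
For every $r\in[0,1]$, $S_r$ is a non-empty smooth real hypersurface, so that $\sup_{S_r}\abs q>0$ if $q\neq0$. By the implicit function theorem, every point of $S_{r_0}$ is a limit of points of $S_r$ for $r\to r_0$, so that $\sup_{S_r}\abs q$ is a lower semi-continuous function of $(r,q)$. By compactness, there is $c=c(n)>0$ such that $\abs{p(\zeta')}\Meg2c\norm q$ for some $\zeta'\in\frac12B$.

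If $\eps\in(0,1/2]$ and $\zeta''\in B(\zeta',\eps r)$, then $\zeta''\in B$, while $\abs{\zeta''-\zeta'}\meg\sqrt2\,\eps r$ and $\abs{\langle\zeta''-\zeta'\vert\zeta\rangle}\meg2\eps r^2$ by~\eqref{eq:geom}. Hence, $\abs{T\zeta''-T\zeta'}\meg3\eps$. We may then fix $\eps=\eps(n)$ so that $\abs p\Meg c\norm q\gtrsim\abs{p(z_B)}$ on $B(\zeta',\eps r)$. Finally, $\tau(B)\meg\tau(B(\zeta',2r))\lesssim\tau(B(\zeta',\eps r))$ by Proposition~\ref{prop:doubling}.
\end{proof}

\section{Normalized Cauchy Transforms on the Ball}\label{sec:4}

\begin{deff}
For $k\Meg1$ and $\zeta\in\bD$, set $A_k(\zeta)\coloneqq\{z\in D\colon d(z,\zeta)^2<k(1-\abs z^2)\}$. Given a function $f$ on $D$, set $(N_kf)(\zeta)\coloneqq\sup_{A_k(\zeta)}\abs f$. We say that $f$ has admissible limit $\ell\in\C$ at $\zeta$ if $f(z)\to\ell$ for $z\to\zeta$ in $A_k(\zeta)$, for every $k\Meg 1$.
\end{deff}

\begin{teo}\label{teo:ball}
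Let $h$ be a holomorphic function on $D$ with $\Re h>0$, and let $\sigma$ be the positive measure with $\Pc\sigma=2\Re h$. For every complex Radon measure $\nu$ on $\bD$, set $V\nu\coloneqq(\Cc\nu)/h$. Then, the following hold, with a constant $C$ which depends only on $n$ and $k$:
\begin{enumerate}
\item[\textnormal{(1)}] $\sigma(\{N_kV\nu>t\})\meg Ct^{-1}\norm\nu$ for every $t>0$;
\item[\textnormal{(2)}] $\sigma(\{N_kV(g\cdot\sigma)>t\})\meg Ct^{-2}\norm g^2_{L^2(\sigma)}$ for every $t>0$ and every $g\in L^2(\sigma)$;
\item[\textnormal{(3)}] $V\nu$ has an admissible limit $(\sigma+\beta)$-almost everywhere, and this limit equals $\frac{\dd\nu}{\dd\sigma}$ $\sigma^s$-almost everywhere.
\end{enumerate}
\end{teo}

Here, $\frac{\dd\nu}{\dd\sigma}$ is the density of the part of $\nu$ which is absolutely continuous with respect to $\sigma$. When $h$ is constant, (1) is the theorem of Kor\'anyi and V\'agi (cf.~\cite[\S\,6.2]{Rudin}).

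The proof pairs $\sigma$ with the measure $\tau$ associated with $1/h$. The Cauchy integral is bounded from $L^2(\sigma)$ into $L^2(\tau)$; this is a form of Clark's isometry. We then argue as in the proof of Cotlar's inequality, except that the contribution of distant points has to be compared with a quadratic polynomial instead of a constant. Polynomial corrections play a similar role in Sawyer's two-weight theory for doubling measures~\cite{Sawyer}.

We begin with an estimate for the kernel.

\begin{lem}\label{lem:taylor}
Take $\zeta\in\bD$, $r>0$, and $z,w\in\Cl(D)$ with $d(z,\zeta)\meg r$ and $d(w,\zeta)\Meg5r$. For $\ell=0,2$, let $p_{\ell,w}$ be the Taylor polynomial of order $\ell$ of $\Cc(\,\cdot\,,w)$ about $\zeta$. Then,
\[
\abs{\Cc(z,w)-p_{\ell,w}(z)}\lesssim\frac{r^{\ell+1}}{d(w,\zeta)^{2n+\ell+1}}.
\]
\end{lem}

\begin{proof}
Write $\Cc(z,w)=\Cc(\zeta,w)(1-x)^{-n}$, where $x=\langle z-\zeta\vert w\rangle/(1-\langle\zeta\vert w\rangle)$. By~\eqref{eq:geom}, $\abs x\meg\frac{11}{5}r/d(w,\zeta)<\frac12$, and it suffices to expand $(1-x)^{-n}$.
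\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:ball}]
In this proof, the implied constants depend only on $n$ and $k$. Set $u\coloneqq2\Re h$ and $v\coloneqq2\Re(1/h)=u/\abs h^2$, and let $\tau$ be the positive measure with $\Pc\tau=v$. Since $uv\meg4$, Proposition~\ref{prop:doubling} shows that, for every ball $B$,
\begin{equation}\label{eq:pair}
\sigma(B)\approx\abs{h(z_B)}^2\tau(B)\qquad\text{and}\qquad\sigma(B)\tau(B)\lesssim\beta(B)^2.
\end{equation}
It also shows that $(\bD,d,\sigma)$ is a space of homogeneous type, with constants which depend only on $n$; cf.~\cite[Chapter III]{CW} for the standard facts on these spaces that we use. In particular, the maximal operator
\[
(M\omega)(\zeta)\coloneqq\sup_{B\ni\zeta}\frac{\abs\omega(B)}{\sigma(B)}
\]
satisfies $\sigma(\{M\omega>t\})\lesssim\norm\omega/t$ for every measure $\omega$, and $\norm{M(g\cdot\sigma)}_{L^2(\sigma)}\lesssim\norm g_{L^2(\sigma)}$. Finally, set $K\coloneqq5(1+\sqrt{2k})$, and observe that
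\begin{equation}\label{eq:aperture}
d(z,\zeta')<\sqrt{2k}\,r_z\quad\text{and}\quad\zeta'\in KB_z\qquad\text{whenever $z\in A_k(\zeta')$}.
\end{equation}

\textsc{Step I.} In this step and in the next one, assume that $h$ is holomorphic and has strictly positive real part on a neighbourhood of $\Cl(D)$, so that $\sigma=u\cdot\beta$ and $\tau=v\cdot\beta$. Take $g\in L^2(\sigma)$. Then, $G\coloneqq\Cc(g\cdot\sigma)$ is the orthogonal projection of $gu\in L^2(\beta)$ on $H^2(D)$, and $f\coloneqq G/h$ belongs to $H^2(D)$. Hence,
\[
\int\abs G^2\,\dd\tau=\int\abs f^2\,\dd\sigma=2\Re\int G\overline f\,\dd\beta=2\Re\int g\overline f\,\dd\sigma\meg2\norm g_{L^2(\sigma)}\norm f_{L^2(\sigma)},
\]
so that
\begin{equation}\label{eq:twoweight}
\int\abs{\Cc(g\cdot\sigma)}^2\,\dd\tau\meg4\int\abs g^2\,\dd\sigma.
\end{equation}

\textsc{Step II.} Let us prove (2) under the same assumption. Take $g,G,f$ as above and a ball $B=B(\zeta,r)$ with $r\meg1$. Set
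\[
m\coloneqq\sup_{R\Meg1}\frac1{\sigma(RB)}\int_{RB}\abs g\,\dd\sigma\qquad\text{and}\qquad a\coloneqq m\,\frac{\sigma(B)}{\beta(B)}.
\]
By Proposition~\ref{prop:doubling}, $\int_{RB}\abs g\,\dd\sigma\lesssim R^{2n+2}r^{2n}a$ for every $R\Meg1$. Write $G=G_1+G_2$, where $G_1\coloneqq\Cc(\chi_{5B}g\cdot\sigma)$. Since $\abs{\Cc(z_B,\,\cdot\,)}\meg r^{-2n}$, we have $\abs{G_1(z_B)}\lesssim a$. Next, with the notation of Lemma~\ref{lem:taylor}, consider the polynomial
\[
p\coloneqq\int_{\bD\setminus5B}p_{2,w}\,g(w)\,\dd\sigma(w),
\]
which has degree $\meg2$. For every $z\in B\cup\{z_B\}$, that lemma gives
\[
\abs{G_2(z)-p(z)}\lesssim\sum_{j\Meg3}\frac{r^3}{(2^jr)^{2n+3}}\int_{2^jB}\abs g\,\dd\sigma\lesssim\sum_{j\Meg3}2^{-j}a\meg a.
\]
Therefore, by Corollary~\ref{cor:poly},
\[
\abs{G(z_B)}^2\tau(B)\lesssim a^2\tau(B)+\int_B\abs p^2\,\dd\tau\lesssim a^2\tau(B)+\int_B\abs G^2\,\dd\tau+\int_B\abs{G_1}^2\,\dd\tau.
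\]
By~\eqref{eq:pair}, the left-hand side is comparable with $\abs{f(z_B)}^2\sigma(B)$, while
\[
a^2\tau(B)\lesssim m^2\sigma(B)\meg\int_BM(g\cdot\sigma)^2\,\dd\sigma.
\]
By~\eqref{eq:twoweight}, $\int\abs{G_1}^2\,\dd\tau\meg4\int_{5B}\abs g^2\,\dd\sigma$. We have thus shown that
\[
\abs{f(z_B)}^2\lesssim\frac{\omega(5B)}{\sigma(B)},\qquad\text{where}\quad\omega\coloneqq\big(\abs g^2+M(g\cdot\sigma)^2\big)\cdot\sigma+\abs G^2\cdot\tau.
\]
The measure $\omega$ does not depend on $B$, and $\norm\omega\lesssim\norm g^2_{L^2(\sigma)}$ by~\eqref{eq:twoweight}. If $z\in A_k(\zeta')$, then taking $B=B_z$ and using~\eqref{eq:aperture} we get $\abs{f(z)}^2\lesssim\omega(KB_z)/\sigma(KB_z)\meg(M\omega)(\zeta')$. Hence, $(N_kf)^2\lesssim M\omega$, and (2) follows.

\textsc{Step III.} Now, let $h$ be arbitrary. For $\rho\in(0,1)$, let $\sigma_\rho$ be the measure associated with $h(\rho\,\cdot\,)$, so that $\sigma_\rho\to\sigma$ vaguely for $\rho\to1^-$. Take $g\in C(\bD)$. Then, the functions $f^{(\rho)}\coloneqq\Cc(g\cdot\sigma_\rho)/h(\rho\,\cdot\,)$ converge pointwise to $f\coloneqq V(g\cdot\sigma)$. Given a finite subset $Z$ of $\{\abs f>t\}$, let $U$ be the open set of the $\zeta\in\bD$ such that $A_k(\zeta)$ meets $Z$. Then, $U\subseteq\{N_kf^{(\rho)}>t\}$ for $\rho$ close to $1$, so that, by \textsc{step II},
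\[
\sigma(U)\meg\liminf_{\rho\to1^-}\sigma_\rho(U)\lesssim t^{-2}\int\abs g^2\,\dd\sigma.
\]
Every compact subset of the open set $\{N_kf>t\}$ is contained in such a $U$, whence (2) for continuous $g$. The same argument, with $\sigma$ fixed, shows that the estimates in (1) and (2) pass to pointwise limits on $D$. Thus, (2) holds for every $g\in L^2(\sigma)$, by density.

\textsc{Step IV.} Let $b$ be a complex measure concentrated on a ball $B=B(\zeta,r)$, with $b(B)=0$. We claim that
\begin{equation}\label{eq:hormander}
\int_{\bD\setminus KB}N_kVb\,\dd\sigma\lesssim\norm b.
\end{equation}
Take $\zeta'\in\bD\setminus KB$ and $z\in A_k(\zeta')$. Since $r_z\meg d(z,\zeta)$, \eqref{eq:aperture} gives $Kr\meg d(\zeta',\zeta)\meg(1+\sqrt{2k})\,d(z,\zeta)$, that is, $d(z,\zeta)\Meg5r$. Choose $j\in\N$ so that $2^jr\meg d(z,\zeta)<2^{j+1}r$, and set $B_j\coloneqq2^{j+2}KB$. Since $b(B)=0$ and $\Cc$ is Hermitian, Lemma~\ref{lem:taylor} (with $\ell=0$) shows that
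\[
\abs{(\Cc b)(z)}\lesssim\frac{2^{-j}\norm b}{(2^jr)^{2n}}\lesssim\frac{2^{-j}\norm b}{\beta(B_j)}.
\]
In addition, the points of $KB_z$ have distance less than $(K+1)r_z+d(z,\zeta)$ from $\zeta$, so that $\zeta'\in KB_z\subseteq B_j$. Hence, by~\eqref{eq:pair},
\[
\frac1{\abs{h(z)}^2}\approx\frac{\tau(B_z)}{\sigma(B_z)}\lesssim\frac{\tau(KB_z)}{\sigma(KB_z)}\meg M(\chi_{B_j}\cdot\tau)(\zeta').
\]
It follows that, on $\bD\setminus KB$,
\[
N_kVb\lesssim\norm b\sum_{j\in\N}\frac{2^{-j}}{\beta(B_j)}\,\chi_{B_j}\,M(\chi_{B_j}\cdot\tau)^{1/2}.
\]
By the weak type estimate for $M$ and by~\eqref{eq:pair},
\[
\int_{B_j}M(\chi_{B_j}\cdot\tau)^{1/2}\,\dd\sigma\lesssim\int_0^\infty\min\Big(\sigma(B_j),\frac{\tau(B_j)}{t^2}\Big)\,\dd t=2\sqrt{\sigma(B_j)\tau(B_j)}\lesssim\beta(B_j),
\]
whence~\eqref{eq:hormander}.

\textsc{Step V.} Let us prove (1). Assume first that $\nu=g\cdot\sigma$ with $g\in L^1(\sigma)$. We may assume that $t$ exceeds a large multiple of $\norm\nu/\norm\sigma$, since otherwise the estimate is trivial. The Calder\'on--Zygmund decomposition at height $t$ then gives $\nu=g_0\cdot\sigma+\sum_ib_i$, where $\norm{g_0}^2_{L^2(\sigma)}\lesssim t\norm\nu$, each $b_i$ is concentrated on a ball $B^{(i)}$ and satisfies $b_i(B^{(i)})=0$, and
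\[
\sum_i\norm{b_i}\lesssim\norm\nu,\qquad\sum_i\sigma(KB^{(i)})\lesssim\sum_i\sigma(B^{(i)})\lesssim\frac{\norm\nu}t.
\]
Since $N_kV\nu\meg N_kV(g_0\cdot\sigma)+\sum_iN_kVb_i$, the estimate follows from (2) and~\eqref{eq:hormander}. By Proposition~\ref{prop:doubling}, the support of $\sigma$ is $\bD$. Hence, an arbitrary $\nu$ is the vague limit of a sequence of measures $g_i\cdot\sigma$ with $\norm{g_i}_{L^1(\sigma)}\meg\norm\nu$. Then, $V(g_i\cdot\sigma)\to V\nu$ pointwise, and we conclude as in \textsc{step III}.

\textsc{Step VI.} It remains to prove (3). Both $\Cc\nu$ and $1/h$ belong to $H^p(D)$ for $p<1$, so that they have admissible limits $\beta$-almost everywhere (cf.~\cite[\S\S\,5.6 and 6.2]{Rudin}). It will then suffice to prove the second assertion. Let $X$ be the space of the measures $\nu$ for which it holds. By (1) and the inequality $\sigma(\{\abs{\frac{\dd\nu}{\dd\sigma}}>t\})\meg\norm\nu/t$, the space $X$ is closed in norm.

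By the differentiation theorem for the doubling measure $\sigma$, for $\sigma^s$-almost every $\zeta$ the ratio $\beta(B)/\sigma(B)$ tends to $0$ as the ball $B\ni\zeta$ shrinks. Since $u(z)\approx\sigma(KB_z)/\beta(KB_z)$ by Proposition~\ref{prop:doubling}, \eqref{eq:aperture} shows that $1/h$ has admissible limit $0$ at these points. Now, $\Cc\nu$ is bounded near every point outside the support of $\nu$. Thus, \emph{$V\nu$ has admissible limit $0$ at $\sigma^s$-almost every point outside the support of $\nu$.}

In particular, $X$ contains the measures with $\sigma$-negligible support, hence, by inner regularity, all the measures which are singular with respect to $\sigma$. Next, let $Y$ be a Borel subset of $\bD$ with $\sigma$-negligible boundary. By Proposition~\ref{prop:herglotz},
\[
V(\chi_Y\cdot\sigma)+V(\chi_{\bD\setminus Y}\cdot\sigma)=1+\overline{h(0)}/h.
\]
Hence, $V(\chi_Y\cdot\sigma)$ has admissible limit $0$ at $\sigma^s$-almost every point outside the closure of $Y$, and $1$ at $\sigma^s$-almost every point of the interior of $Y$. In other words, $\chi_Y\cdot\sigma\in X$. Every continuous function on $\bD$ is a uniform limit of linear combinations of such $\chi_Y$, so that $X$ contains $L^1(\sigma)\cdot\sigma$. Therefore, $X$ contains every measure.
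\end{proof}

\begin{cor}\label{cor:P}
Let $\mu\neq0$ be a positive pluriharmonic measure on $\bD$. For every $g\in L^1(\mu)$, the function $\Cc(g\cdot\mu)/\Cc\mu$ has admissible limit $g$ $\mu^s$-almost everywhere. In addition, the operator $g\mapsto N_k(\Cc(g\cdot\mu)/\Cc\mu)$ is of weak type $(1,1)$ and $(2,2)$ with respect to $\mu$, and is bounded on $L^p(\mu)$ for every $p\in(1,2)$, with constants independent of $\mu$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{teo:ball} with $h=\Cc\mu$, so that $\sigma=\mu+\norm\mu\beta$ and $\sigma^s=\mu^s$. The density $\theta\coloneqq\frac{\dd\mu}{\dd\sigma}$ is at most $1$, and equals $1$ $\mu^s$-almost everywhere. Then, $g\cdot\mu=g\theta\cdot\sigma$ and $\norm{g\theta}_{L^2(\sigma)}\meg\norm g_{L^2(\mu)}$. The $L^p$ bounds follow from the Marcinkiewicz interpolation theorem.
\end{proof}

\begin{cor}\label{cor:model}
Take a holomorphic function $\phi\colon D\to\Db$ and \emph{any} $\alpha\in\T$. Then, every $f\in\phi^*(H^2(D))$ has an admissible limit $f_1$ $\mu_\alpha$-almost everywhere, $f_1=\Cc_{\phi,\alpha}^*f$ $\mu_\alpha^s$-almost everywhere, and
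\[
\mu_\alpha(\{N_kf>t\})\meg Ct^{-2}\norm f^2_{\phi^*(H^2(D))}
\]
for every $t>0$, where $C$ depends only on $n$ and $k$. If $\phi$ is inner, then $f\mapsto f_1$ is a unitary operator of $H^2(D)\ominus\phi H^2(D)$ onto $L^2(\mu_\alpha)$, with inverse $\Cc_{\phi,\alpha}$.
\end{cor}

That $\Cc_{\phi,\alpha}$ is unitary when $\phi$ is inner was proved in~\cite[Theorem 5.1]{AD1} by means of the Cole--Range theorem; what is new is the description of its inverse.

\begin{proof}
Take $h=1/(1-\overline\alpha\phi)$, so that $\sigma=\mu_\alpha+\beta$ and $\Cc_{\phi,\alpha}g=V(g\cdot\mu_\alpha)$. As in the previous proof, $\Cc_{\phi,\alpha}g$ has an admissible limit $\mu_\alpha$-almost everywhere, equal to $g$ $\mu_\alpha^s$-almost everywhere, and $\mu_\alpha(\{N_k\Cc_{\phi,\alpha}g>t\})\meg Ct^{-2}\norm g_{L^2(\mu_\alpha)}^2$, for every $g\in L^2(\mu_\alpha)$. By Proposition~\ref{prop:clark}, $g=\Cc_{\phi,\alpha}^*f$ has the same norm as $f$ and $\Cc_{\phi,\alpha}g=f$, whence the first assertion. If $\phi$ is inner, then $\mu_\alpha=\mu_\alpha^s$, so that $\Cc_{\phi,\alpha}$ is also one-to-one.
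\end{proof}

\begin{oss}
Through the Cayley transform, Corollary~\ref{cor:model} shows that, on Siegel domains of rank $1$, the first assertion of~\cite[Proposition 7.12]{Calzi2} holds for every $\alpha\in\T$, and not only for almost every $\alpha$.
\end{oss}

\section{Model Spaces on Tube Domains}\label{sec:5}

In this section, $F$ is a real Hilbert space of finite dimension $m$, and $\langle\,\cdot\,,\,\cdot\,\rangle$ is the bilinear extension of its scalar product to $F_\C$. We fix a non-empty open convex cone $\Omega\subseteq F$ which contains no affine lines, and which need \emph{not} be symmetric. We set $\Ds\coloneqq F+i\Omega$ and
\[
\Gamma\coloneqq\{\xi\in F\colon\langle\xi,y\rangle\Meg0\text{ for every }y\in\Omega\},
\]
so that $\Gamma$ is a closed convex cone with non-empty interior and without lines. Recall that $H^2(\Ds)$ is identified with the space of the functions in $L^2(F)$ whose Fourier transform vanishes outside $\Gamma$, and that
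\[
\Cs(z,z')=(2\pi)^{-m}\int_\Gamma\ee^{i\langle\xi,z-\overline{z'}\rangle}\,\dd\xi
\]
(cf.~\cite[Chapter III]{SW}). We say that $\Omega$ is polyhedral if $\overline\Omega$, or equivalently $\Gamma$, is finitely generated.

Given a unit vector $\lambda\in\Gamma$, consider the inner function
\begin{equation}\label{eq:phi}
\phi(z)\coloneqq\frac{\langle\lambda,z\rangle-i}{\langle\lambda,z\rangle+i}.
\end{equation}
Since $\frac{1-\abs{\phi(z)}^2}{\abs{1+\phi(z)}^2}=\frac{\Im\langle\lambda,z\rangle}{\abs{\langle\lambda,z\rangle}^2}$, its Clark measure $\mu_{-1}$, defined as in~\eqref{eq:siegelclark}, is $\pi$ times Lebesgue measure on the hyperplane $W\coloneqq\lambda^\perp$. As before, $\Cs_{\phi,-1}g=(1+\phi)\,\Cs(g\cdot\mu_{-1})$.

\begin{teo}\label{teo:tube}
Assume that $\Omega$ is not polyhedral. Then, there are a unit vector $\lambda\in\Gamma$ and a continuous, rapidly decreasing function $g$ on $W$ such that $f\coloneqq\Cs_{\phi,-1}g$ belongs to $H^2(\Ds)\ominus\phi H^2(\Ds)$ and, for $\mu_{-1}$-almost every $x$,
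\[
\limsup_{t\to0^+}\,\min_{w\in K}\abs{f(x+tw)}=+\infty
\]
for every non-empty compact subset $K$ of $\Ds$.
\end{teo}

Thus, $f$ is unbounded along every curve which approaches $x$ restrictedly and non-tangentially, and in particular along $x+i\R_+^*y$ for every $y\in\Omega$.

The proof requires two lemmas. The first one is essentially contained in~\cite{Klee}; we give the short argument.

\begin{lem}\label{lem:convex}
Let $\Gamma_0$ be a closed convex cone in $F$ such that $\Gamma_0+\R\lambda$ is closed for every $\lambda\in\Gamma_0$. Then, $\Gamma_0$ is finitely generated.
\end{lem}

\begin{proof}
We argue by induction on $\dim F$, the case $F=\{0\}$ being trivial. Take a unit vector $\lambda\in\Gamma_0$, and let $\Gamma'=(\Gamma_0+\R\lambda)\cap\lambda^\perp$ be the orthogonal projection of $\Gamma_0$ on $\lambda^\perp$. It is closed, and it satisfies the assumption of the lemma since $\Gamma_0+\R\lambda+\R\lambda'=\Gamma_0+\R(\lambda+\lambda')$ for every $\lambda'\in\Gamma_0$. Hence, $\Gamma'$ is generated by the projections of finitely many $\xi_j\in\Gamma_0$. By Carath\'eodory's theorem, each element of $\Gamma'$ is a positive combination of linearly independent generators. Therefore, there is $C>0$ such that every $\xi\in\Gamma_0$ may be written as $a\lambda+\sum_ja_j\xi_j$, with $a\in\R$ and $0\meg a_j\meg C\abs{\xi-\lambda}$. If $\xi$ is close to $\lambda$, this forces $a>0$. Thus, a neighbourhood of $\lambda$ in $\Gamma_0$ is contained in a finitely generated subcone of $\Gamma_0$, and we conclude by the compactness of the unit sphere.
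\end{proof}

The second lemma rests on a rearrangement of the Haar system due to Nikishin and Ul'yanov, in the form used by Karagulyan~\cite[Lemma 3]{Karagulyan}.

\begin{lem}\label{lem:tree}
For every $\eps>0$ there are $N\Meg1$, a permutation $\kappa$ of $\{1,\dots,N\}$, and trigonometric polynomials on $\T^N$ of the form $P_j(\theta)=\theta_jQ_j(\theta_1,\dots,\theta_{j-1})$, $j=1,\dots,N$, such that $\abs{\sum_jP_j}\meg\eps$ on $\T^N$, while the closed set
\[
Z\coloneqq\Big\{\theta\in\T^N\colon\max_{1\meg s\meg N}\Big\lvert\sum_{\kappa(j)\meg s}P_j(\theta)\Big\rvert\meg\frac1\eps\Big\}
\]
has normalized Haar measure $<\eps$.
\end{lem}

\begin{proof}
Take a large integer $L$. Enumerate the $N=2^L-1$ words of length $<L$ in the letters $\pm1$ by increasing length, and use them to index the coordinates of $\T^N$. Given $\theta\in\T^N$, define words $v_0,\dots,v_L$ as follows: $v_0$ is empty, and $v_{l+1}$ is obtained by appending to $v_l$ the letter $1$ if $\Re\theta_{v_l}>0$, and the letter $-1$ otherwise. The variables $X_l\coloneqq\theta_{v_l}$, $l<L$, are independent and uniformly distributed on $\T$.

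For a word $v$ of length $l<L$, let $\chi_v$ be the characteristic function of the set where $v_l=v$ and $\abs{X_0+\dots+X_{l'}}\meg L^{2/3}$ for every $l'<l$. It depends only on the coordinates indexed by shorter words. The sum $\sum_v\theta_v\chi_v$ is the walk $\sum_lX_l$, stopped when its modulus first exceeds $L^{2/3}$; its modulus is therefore at most $2L^{2/3}$. By Kolmogorov's maximal inequality, the walk is stopped with probability at most $L^{-1/3}$.

For $v=(a_1,\dots,a_l)$, set $x(v)\coloneqq\sum_ia_i2^{-i}$. These numbers are distinct, and we let $\kappa$ rank the words by increasing $x(v)$. Observe that $x(v_l)<x(v_L)$ if and only if $\Re X_l>0$. Hence, if the walk is not stopped,
\[
\Re\sum_{x(v)<x(v_L)}\theta_v\chi_v(\theta)=\sum_{l<L}(\Re X_l)_+.
\]
Since $(\Re X_l)_+$ has mean $1/\pi$, Chebyshev's inequality shows that the right-hand side exceeds $L/4$ with probability $1-O(1/L)$. Thus, the functions $L^{-5/6}\theta_v\chi_v$ have a sum bounded by $2L^{-1/6}$, and one of their partial sums in the order $\kappa$ has modulus greater than $L^{1/6}/4$ with probability $1-O(L^{-1/3})$.

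Finally, fix $L$ large enough, and convolve all these functions with the same product of Fej\'er kernels, of sufficiently high order. We get trigonometric polynomials of the required form; the bound for the sum is preserved, and each function changes arbitrarily little in $L^2(\T^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:tube}]
\textsc{Step I.} By Lemma~\ref{lem:convex}, there is a unit vector $\lambda\in\Gamma$ such that the orthogonal projection $\Gamma'$ of $\Gamma$ on $W=\lambda^\perp$ is \emph{not} closed. Let $U$ be the interior of $\Gamma'$ in $W$; by convexity, $U$ is dense in $\Gamma'$ and $\Gamma'\setminus U$ is negligible. For $\xi\in U$, the set $\{s\in\R\colon\xi+s\lambda\in\Gamma\}$ is a half-line $[\psi(\xi),+\infty)$. The function $\psi$ is convex, so that
\[
\Lambda\colon U\ni\xi\mapsto\xi+\psi(\xi)\lambda\in\Gamma
\]
is continuous and positively homogeneous of degree $1$. If a sequence $(\xi_j)$ in $U$ converges to a point outside $\Gamma'$, then $\abs{\Lambda(\xi_j)}\to\infty$, since $\Gamma$ is closed. By homogeneity, it follows that
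\begin{equation}\label{eq:small}
\text{$0$ lies in the closure of $\{\xi\in U\colon\abs{\Lambda(\xi)}=a\}$ for every $a>0$.}
\end{equation}

The mapping $(\xi,s)\mapsto\Lambda(\xi)+s\lambda$ preserves Lebesgue measure. It maps $U\times[0,+\infty)$ onto $\Gamma$, up to a negligible set, and $U\times(-\infty,0)$ into $F\setminus\Gamma$. For $g\in L^1(W)\cap L^2(W)$, with Fourier transform $\widehat g(\xi)=\int_Wg(x)\ee^{-i\langle\xi,x\rangle}\,\dd x$, define
\[
(\Ec g)(z)\coloneqq(2\pi)^{1-m}\int_U\ee^{i\langle\Lambda(\xi),z\rangle}\,\widehat g(\xi)\,\dd\xi\qquad(z\in\Ds).
\]
Since $\abs{\Lambda(\xi)}\Meg\abs\xi$, the exponential decays exponentially in $\xi$, so that $g\mapsto(\Ec g)(z)$ is continuous for the norm of $L^2(W)$. Integrating first in $s$, we get $\Cs(g\cdot\mu_{-1})(z)=\frac i{2\langle\lambda,z\rangle}(\Ec g)(z)$, whence
\begin{equation}\label{eq:f}
f(z)\coloneqq(\Cs_{\phi,-1}g)(z)=\frac{(\Ec g)(z)}{1-i\langle\lambda,z\rangle}.
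\end{equation}
Since $(1-ia)^{-1}=\int_0^\infty\ee^{isa-s}\,\dd s$ for $\Im a\Meg0$, we see that $f\in H^2(\Ds)$, and that its Fourier transform at $\Lambda(\xi)+s\lambda$ is $2\pi\ee^{-s}\widehat g(\xi)$ for $s>0$. On the hyperplane $W+a\lambda$, $a\in\R$, multiplication by $\overline\phi$ replaces the factor $(1-ia)^{-1}$ with $-(1+ia)^{-1}=-\int_{-\infty}^0\ee^{isa+s}\,\dd s$. Hence, the Fourier transform of $\overline\phi f$ is concentrated on the points $\Lambda(\xi)+s\lambda$ with $s<0$, and vanishes on $\Gamma$. Thus, $f\in H^2(\Ds)\ominus\phi H^2(\Ds)$. Since the denominator in~\eqref{eq:f} tends to $1$ at the points of $W$, it will suffice to find $g$ so that the conclusion holds with $\Ec g$ in place of $f$.

\textsc{Step II.} Fix a probability measure $\nu$ on $W$ equivalent to Lebesgue measure, and a Schwartz function $\eta\neq0$ on $W$ with $\abs\eta\meg1$ and $\widehat\eta$ compactly supported. Since $\eta$ is real analytic, $\eta\neq0$ almost everywhere.

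Take $\eps,\rho>0$ and a compact subset $K$ of $\Ds$. We claim that there are a Schwartz function $g$ on $W$ and a compact interval $I\subseteq(0,\rho)$ such that:
\begin{enumerate}
\item[(a)] $\abs g\meg\eps\abs\eta$;
\item[(b)] $\abs{(\Ec g)(x+tw)}\meg2\eps$ for every $x\in W$, $w\in K$, and $t\in(0,+\infty)\setminus I$;
\item[(c)] for every $x\in W$ outside a set of $\nu$-measure $<\eps$, there is $t\in I$ such that $\abs{(\Ec g)(x+tw)}\Meg\abs{\eta(x)}/\eps-\eps$ for every $w\in K$.
\end{enumerate}

Take $N,\kappa,(P_j)$, and $Z$ as in Lemma~\ref{lem:tree}. For $\delta\in(0,1)$ to be fixed below, consider the open sets
\[
U_j\coloneqq\big\{\xi\in U\colon1/2<\delta^{2\kappa(j)}\abs{\Lambda(\xi)}<2\big\}\qquad(j=1,\dots,N).
\]
Given $\xi_1,\dots,\xi_N\in W$, set $\theta(x)\coloneqq(\ee^{i\langle\xi_j,x\rangle})_j\in\T^N$ for $x\in W$. The frequencies of $P_j\circ\theta$ have the form $\xi_j+\sum_{l<j}n_l\xi_l$, where the integers $n_l$ are bounded in terms of $P_j$ alone. By~\eqref{eq:small}, every $U_j$ contains arbitrarily small vectors. We may therefore choose $\xi_N\in U_N,\dots,\xi_1\in U_1$, \emph{in this order}, so that all the frequencies of $P_j\circ\theta$ belong to $U_j$, for every $j$. Since this is an open condition, we may also assume that the $\xi_j$ are linearly independent over $\mathbb Q$.

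For $R>0$, set $g_j(x)\coloneqq\eta(x)P_j(\theta(Rx))$ and $g\coloneqq\sum_jg_j$, so that (a) holds. If $R$ is large, then $\widehat{g_j}$ is supported in $RU_j$ for every $j$. In addition, $(2\pi)^{1-m}\sum_j\norm{\widehat{g_j}}_{L^1(W)}\meg S$ for a constant $S$ which depends only on $\eta$ and on the $P_j$. For $x\in W$,
\[
(\Ec g_j)(x+tw)=(2\pi)^{1-m}\int_{RU_j}\ee^{it\langle\Lambda(\xi),w\rangle}\,\ee^{i\langle\xi,x\rangle}\,\widehat{g_j}(\xi)\,\dd\xi,
\]
and there is $C>0$, depending only on $K$ and $\Omega$, such that
\[
\abs{\ee^{it\langle\Lambda(\xi),w\rangle}-1}\meg Ct\abs{\Lambda(\xi)}\qquad\text{and}\qquad\abs{\ee^{it\langle\Lambda(\xi),w\rangle}}\meg\frac C{t\abs{\Lambda(\xi)}}
\]
for every $w\in K$, $t>0$, and $\xi\in U$. Set $t_s\coloneqq\delta^{2s+1}/R$ for $s=0,\dots,N$. On $RU_j$, we have $t\abs\Lambda\meg2\delta$ if $t\meg t_{\kappa(j)}$, and $t\abs\Lambda\Meg1/(2\delta)$ if $t\Meg t_{\kappa(j)-1}$. Since $C$ and $S$ do not depend on $\delta$, we may assume that $\delta$ was fixed so that $2CS\delta\meg\eps$. Then,
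\begin{equation}\label{eq:partial}
\Big\lvert(\Ec g)(x+tw)-\eta(x)\sum_{\kappa(j)\meg s}P_j(\theta(Rx))\Big\rvert\meg\eps\qquad(x\in W,\ w\in K)
\end{equation}
in each of the following cases: $t=t_s$; $s=0$ and $t\Meg t_0$; $s=N$ and $t\meg t_N$. The last two cases give (b), with $I\coloneqq[t_N,t_0]$, and $I\subseteq(0,\rho)$ if $R$ is large.

By the Riemann--Lebesgue lemma and the independence of the $\xi_j$, the image of $\nu$ under $x\mapsto\theta(Rx)$ converges vaguely to the normalized Haar measure on $\T^N$ for $R\to\infty$. Since $Z$ is closed, $\nu(\{x\colon\theta(Rx)\in Z\})<\eps$ for large $R$. Then, (c) follows from the first case of~\eqref{eq:partial}.

\textsc{Step III.} Let $(K_\ell)_{\ell\Meg1}$ be an increasing sequence of compact subsets of $\Ds$ whose interiors cover $\Ds$. Apply \textsc{step II} with $\eps=2^{-\ell}$ and $K=K_\ell$, for $\ell=1,2,\dots$, so as to get functions $g^{(\ell)}$ and \emph{pairwise disjoint} intervals $I_\ell\subseteq(0,1/\ell)$. By (a), $g\coloneqq\sum_\ell g^{(\ell)}$ is continuous, $\abs g\meg\abs\eta$, and $\Ec g=\sum_\ell\Ec g^{(\ell)}$.

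By the Borel--Cantelli lemma, almost every $x\in W$ satisfies $\eta(x)\neq0$ and belongs to only finitely many of the exceptional sets in (c). Take such an $x$ and a compact subset $K$ of $\Ds$, and choose $\ell_0$ so that $K\subseteq K_{\ell_0}$. The function $\sum_{\ell<\ell_0}\Ec g^{(\ell)}$ is bounded on $\Ds$, say by $C'$. By (b) and (c), for every large $\ell$ there is $t\in I_\ell$ such that
\[
\min_{w\in K}\abs{(\Ec g)(x+tw)}\Meg2^\ell\abs{\eta(x)}-C'-\sum_{\ell'\Meg\ell_0}2^{1-\ell'}.
\]
The right-hand side tends to $+\infty$ with $\ell$, and the proof is complete.
\end{proof}

\begin{ex}
Let $\Omega$ be the cone of positive definite real symmetric $2\times2$ matrices, with the scalar product given by the trace. Then, one may take $\phi(z)=\frac{z_{11}-i}{z_{11}+i}$. In this case, $U$ is the half-plane $\{\xi_{22}>0\}$ and $\psi(\xi)=\xi_{12}^2/\xi_{22}$, so that $(\Ec g)(\,\cdot\,+ite)$ is obtained on $W$ by applying to $g$ the multiplier $\chi_U(\xi)\exp(-t(\xi_{22}+\xi_{12}^2/\xi_{22}))$. Karagulyan's argument was applied to multipliers with a similar parabolic structure in~\cite{GRSY}.
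\end{ex}

\section{Symmetric Domains of Higher Rank}\label{sec:6}

We now return to a general circular bounded symmetric domain $D$, with the notation of Section~\ref{sec:2}.

\begin{teo}\label{teo:sym}
Assume that $D$ has an irreducible \emph{tubular} factor of rank $\Meg2$. Then, there are a rational inner function $\widetilde\phi$ on $D$ and $\widetilde f\in H^2(D)\ominus\widetilde\phi H^2(D)$ such that
\[
\limsup_{\rho\to1^-}\abs{\widetilde f(\rho\zeta)}=+\infty
\]
for $\mu_{-1}[\widetilde\phi]$-almost every $\zeta\in\bD$.
\end{teo}

\begin{proof}
If $D=D_1\times D_2$ and $(\widetilde\phi,\widetilde f)$ has the stated properties on $D_1$, then so does $(\widetilde\phi\otimes1,\widetilde f\otimes1)$ on $D$, the new Clark measure being the product of the old one and the invariant probability measure on $\mathrm bD_2$. We may then assume that $D$ is irreducible, tubular, and of rank $\Meg2$, so that $\Ds=F+i\Omega$. The extremal rays of $\overline\Omega$ are generated by the primitive idempotents of $F$, and there are infinitely many of these (cf.~\cite[Chapter IV]{FK}). Hence, $\Omega$ is not polyhedral. Take $\lambda$, $\phi$, and $f$ as in Theorem~\ref{teo:tube}, and set $\widetilde\phi\coloneqq\phi\circ\gamma^{-1}$ and $\widetilde f\coloneqq J_1^{-1}f$ (cf.~Proposition~\ref{prop:siegel}).

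Let us check that $\mu_{-1}[\widetilde\phi]$ has no mass outside $\gamma(F)$. Its total mass is $1/a$, where $a\coloneqq\langle\lambda,e\rangle$. With the notation of the proof of Theorem~\ref{teo:tube}, set $b\coloneqq\int_U\ee^{-2\langle\Lambda(\xi),e\rangle}\,\dd\xi$. Then, $\Cs(ie,ie)=(2\pi)^{-m}b/(2a)$ and
\[
\Cs(x,ie)=\frac1{(2\pi)^ma}\int_U\ee^{i\langle\xi,x\rangle-\langle\Lambda(\xi),e\rangle}\,\dd\xi\qquad(x\in W).
\]
By Plancherel's theorem,
\[
\int\Ps(ie,\,\cdot\,)\,\dd\mu_{-1}[\phi]=\frac\pi{\Cs(ie,ie)}\,\frac b{(2\pi)^{m+1}a^2}=\frac1a.
\]
Therefore, $\mu_{-1}[\widetilde\phi]=\gamma_*(\Ps(ie,\,\cdot\,)\cdot\mu_{-1}[\phi])$ by Proposition~\ref{prop:siegel}.

Finally, take $x\in F$. Since $\gamma(z)=(z+ie)^{-1}(z-ie)$, the spectral decomposition of $x$ reduces the following expansion to the case of the upper half-plane:
\[
\gamma^{-1}(\rho\gamma(x))=x+(1-\rho)\Big(i\,\frac{e+x^2}2+O(1-\rho)\Big)\qquad\text{for $\rho\to1^-$}.
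\]
Since $e+x^2\in\Omega$, the term in parentheses stays in a compact subset of $\Ds$ for $\rho$ close to $1$. Since $\Cs(\,\cdot\,,ie)$ is bounded, the assertion follows from Theorem~\ref{teo:tube}.
\end{proof}

We conclude by showing that Poltoratski's theorem, in the form~\eqref{eq:P}, holds on no other bounded symmetric domain than the balls. For the polydisc, the failure of condition (3) below was observed in~\cite[\S\,3]{AD2}.

\begin{prop}\label{prop:rank}
The following conditions on $D$ are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $D$ has rank $1$;
\item[\textnormal{(2)}] for every positive pluriharmonic measure $\mu\neq0$ on $\bD$ and every $g\in L^1(\mu)$, the function $\Cc(g\cdot\mu)/\Cc\mu$ has radial limit $g$ $\mu^s$-almost everywhere;
\item[\textnormal{(3)}] $\Cc_{\phi,\alpha}$ is one-to-one on $L^2(\mu_\alpha)$ for every inner function $\phi$ on $D$ and every $\alpha\in\T$.
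\end{enumerate}
\end{prop}

\begin{proof}
(1) $\implies$ (2). In this case $D$ is a Euclidean ball. Apply~\cite{Poltoratski} in dimension $1$, and Corollary~\ref{cor:P} otherwise.

(2) $\implies$ (3). The Clark measures of an inner function are singular.

(3) $\implies$ (1). Assume that $D$ has rank $\Meg2$. Then, $F$ contains two non-zero orthogonal idempotents $c,c'$; they belong to $\overline\Omega$, and $\langle c,c'\rangle=0$. Let $E_1$ be the quotient of $E$ by the kernel of the positive Hermitian form $\langle c,\Phi(\,\cdot\,)\rangle$, and set
\[
\Ds_1\coloneqq\{([\zeta],w)\in E_1\times\C\colon\Im w>\langle c,\Phi(\zeta)\rangle\}.
\]
This is the Siegel realization of a Euclidean ball, so that it carries an inner function $\phi_1$ (cf.~\cite{Aleksandrov}). The mapping $q\colon(\zeta,z)\mapsto([\zeta],\langle c,z\rangle)$ sends $\Ds$ onto $\Ds_1$ and, in the coordinates $(\zeta,\Re z)$, induces a linear map of $\bDs$ onto $\mathrm b\Ds_1$. Hence, $\phi\coloneqq\phi_1\circ q$ is inner. By Proposition~\ref{prop:siegel}, we may choose $\alpha$ so that $\mu\coloneqq\mu_\alpha[\phi]\neq0$. Since $\phi$ is invariant under the translations by $\R(0,c')$, so is $\mu$; in other words, $\mu$ is the product of Lebesgue measure along $c'$ and a transversal measure.

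Take $w\in\Ds$, and set $G\coloneqq\Cs(\,\cdot\,,w)\Cs(\,\cdot\,,o)\in L^1(\mu)$. For every $(\zeta,z)\in\bDs$, the function $t\mapsto G(\zeta,z+tc')$ is bounded and continuous on the closed upper half-plane and holomorphic in its interior. Its integral over $\R$ therefore vanishes whenever it converges absolutely. By Fubini's theorem, $\int G\,\dd\mu=0$. Since $w$ is arbitrary, $\Cs_{\phi,\alpha}$ annihilates the non-zero element $\overline{\Cs(\,\cdot\,,o)}$ of $L^2(\mu)$. By Proposition~\ref{prop:siegel}, $\Cc_{\phi\circ\gamma^{-1},\alpha}$ is not one-to-one.
\end{proof}

\end{document}
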